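\documentclass[pre,nofootinbib,onecolumn,notitlepage]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\x{\mathbf{x}}
\def\z{\mathbf{z}}
\def\s{\mathbf{s}}
\def\n{\mathbf{n}}
\def\X{\mathbf{X}}
\def\pa{\partial\Omega}
\def\T{{\mathcal T}}
\def\L{{\mathcal L}}
\def\E{{\mathcal E}}
\def\B{{\mathcal B}}
\def\erfc{\mathrm{erfc}}
\def\erfcx{\mathrm{erfcx}}

\begin{document}

\title{From the equation of state to first-reaction times: \\
fastest first-passage time of $N$ interacting Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the fastest first-passage time (fFPT) of $N$ Brownian particles that
interact with each other, start from thermal equilibrium in a smooth bounded
domain, and react on a part of its boundary. For independent particles the mean
fFPT is known to decay as $1/N^2$ for a perfect target and as $1/N$ for a
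partially reactive one. We remove the assumption of independence. For a broad
class of finite-range pair potentials, which may have a singular core and an
attractive well, we obtain the limiting distribution and the leading behaviour
of all moments of the fFPT. The result holds at every density and temperature,
in any dimension $d\geq2$, and uniformly in the reactivity. The whole effect of
the interactions is to replace $N$ by $ZN$, where $Z$ is the compressibility
factor, so that the osmotic pressure takes over the role of the concentration.
The derivation is rigorous and assumes neither dilution nor decay of
correlations. It therefore also covers phase coexistence, where adding searchers
brings no gain in speed at leading order.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The classical theories of diffusion-influenced reactions treat the reactants as
an ideal solution. Each molecule moves on its own, and the reaction rate is
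proportional to the concentration \cite{smol,Collins49}. The same idealisation
underlies most of what is known about processes that are triggered by the first
of $N$ molecules to react. The time $\T_N$ of this event is called the fastest
first-passage time (fFPT). If all searchers start at a finite distance from the
target, its mean decreases only as $1/\ln N$ \cite{Weiss83,Lawley20}.

The gain is much larger when the searchers initially fill their container.
Grebenkov, Metzler and Oshanin \cite{GMO20} considered independent particles
with diffusion coefficient $D$, spread uniformly in a domain $\Omega$ with a
target $\Gamma$ of reactivity $\kappa$. For large $N$ they found
\begin{equation}
\label{eq:ideal}
\overline{\langle\T_N\rangle}\simeq\frac{\pi|\Omega|^2}{2D|\Gamma|^2N^2}
\quad(\kappa=\infty),\qquad
\overline{\langle\T_N\rangle}\simeq\frac{|\Omega|}{\kappa|\Gamma|N}
\quad(\kappa<\infty),
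\end{equation}
and they analysed the corrections to these laws and the fluctuations around
them. Here angular brackets denote the average over trajectories, and the
overline the average over starting points. The $1/N^2$ law also appears in
\cite{Weiss83,Ro17,Agranov18}. Madrid and Lawley \cite{Madrid20} proved the
corresponding Weibull limit and the asymptotics of all moments (see
\cite{Lawley23} for a review). However, Eq.~(\ref{eq:ideal}) calls for many
particles in a given volume, which is the situation in which real molecules are
least likely to be independent. Once they interact, the survival probability is
no longer the $N$th power of a one-particle quantity, and the methods of
\cite{GMO20,Madrid20} do not apply.

Much less is known about interacting searchers. Excluded volume on a line was
studied in \cite{Sokolov05}, and the change of the mean search time caused by
attractive or repulsive pair forces in \cite{Ro22}. Agranov and Meerson
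\cite{Agranov18} estimated the escape time of the first particle from an
interacting gas by means of macroscopic fluctuation theory, a coarse-grained
description. Recently Bao \cite{Bao26} proved general bounds for searchers that
start at an $N$-independent distance from the target. These show when the
$1/\ln N$ law survives the interactions and by how much it can be beaten. Bao
also showed that pure repulsion cannot delay the first arrival at a planar
target, and left strongly correlated regimes, such as phase separation, as an
open problem. For the different question of the steady flux into a sink,
local-density theories and simulations have linked the rate to the osmotic
pressure \cite{Dzubiella05,Dorsaz10}. To our knowledge, the counterpart of
Eq.~(\ref{eq:ideal}) for a dense fluid has not been derived from the microscopic
dynamics.

In this paper we derive it. We prove that
\begin{equation}
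\label{eq:intro}
\overline{\langle\T_N\rangle}\simeq\frac{\pi}{2D}
\biggl(\frac{k_BT}{\Pi|\Gamma|}\biggr)^2\quad(\kappa=\infty),\qquad
\overline{\langle\T_N\rangle}\simeq\frac{k_BT}{\kappa\Pi|\Gamma|}
\quad(\kappa<\infty),
\end{equation}
where $\Pi$ is the bulk osmotic pressure of the searchers and $k_BT$ is the
thermal energy. The ideal law $\Pi=Nk_BT/|\Omega|$ gives back
Eq.~(\ref{eq:ideal}). The result goes beyond earlier work in three respects.
First, it is not perturbative: the density and the temperature are arbitrary,
and the equilibrium state need not be a homogeneous fluid. Second, it covers the
whole distribution and all its moments. This requires control of rare states in
which the particles are bound or caged far from the target. Third, a single
formula holds uniformly for $0<\kappa\leq\infty$ and describes the crossover
between the two laws in Eq.~(\ref{eq:intro}).

We proceed as follows. Section \ref{sec:model} defines the model. In Section
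\ref{sec:theory} we collect the equilibrium properties that we need
(\ref{sec:recall}), state the main result (\ref{sec:main}), and deduce the mean
(\ref{sec:mean}) and the variance (\ref{sec:variance}) of the fFPT. Section
\ref{sec:discussion} discusses consequences and limitations. The proofs of the
individual estimates are given in the Appendices.

\section{Independent versus interacting searchers}
\label{sec:model}

Let $\Omega\subset\mathbb{R}^d$, $d\geq2$, be a bounded connected domain with a
smooth boundary. The target $\Gamma$ is a non-empty, relatively open part of
$\pa$ whose rim has zero area. It can be the entire boundary, a patch on it, or
the surface of an inclusion. The positions $\X=(\x_1,\ldots,\x_N)$ obey
\begin{equation}
\label{eq:langevin}
d\x_i=-D\nabla_iH\,dt+\sqrt{2D}\,d\mathbf{W}_i,\qquad
H(\X)=\sum_{i<j}\phi\bigl(|\x_i-\x_j|/a\bigr),
\end{equation}
with independent Wiener processes $\mathbf{W}_i$ and normal reflection at $\pa$.
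The pair potential $\phi$ is measured in units of $k_BT$, and $a$ is its range.
The uniform initial condition of \cite{GMO20} is the equilibrium state of the
ideal gas. Its counterpart here is the canonical Gibbs measure
\begin{equation}
\label{eq:gibbs}
d\mu=\frac{e^{-H}d\X}{Q_N(\Omega)},\qquad
Q_N(\Omega)=\int_{\Omega^N}d\X\,e^{-H},
\end{equation}
and from now on the overline denotes the average over $\mu$. The target is
switched on at $t=0$.

We keep $\Omega$, $\Gamma$, $D$ and $\phi$ fixed and let $N\to\infty$ at a fixed
reduced density
\begin{equation}
\label{eq:limit}
\varrho=Na^d/|\Omega|\in(0,\infty).
\end{equation}
Equivalently, the particles keep their size and concentration while the
container and the target are dilated together.

We assume that $\phi(r)$ vanishes for $r\geq1$ and has a locally Lipschitz
derivative for $r>0$. With $\phi_+=\max\{\phi,0\}$ and $g=1+\phi_+$, we require
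that for some constant $C$
\begin{equation}
\label{eq:A1}
r|\phi'|+r^2|\phi''|\leq Cg,\qquad -Cg^2\leq\phi'\leq C .
\end{equation}
In particular, $\phi$ is bounded from below. We also require superstability
\cite{Ruelle70}, the usual condition against collapse: there are $A,A'>0$ such
that any finite set of points, of which $n_b$ lie in the cube $b$ of the unit
lattice, satisfies
\begin{equation}
\label{eq:A2}
\sum_{i<j}\phi(|\x_i-\x_j|)\geq A\sum_bn_b^2-A'\sum_bn_b .
\end{equation}
In two and three dimensions these conditions hold, at any temperature, for the
Weeks-Chandler-Andersen potential, for the shifted-force Lennard-Jones potential
with an arbitrary cut-off, and for harmonic spheres.

The survival probability $S_N(t|\X)=\mathbb{P}_{\X}\{\T_N>t\}$ solves the
backward equation
\begin{equation}
\label{eq:backward}
\partial_tS_N=\L S_N,\qquad
\L=D\sum_i\bigl(\Delta_i-\nabla_iH\cdot\nabla_i\bigr),\qquad S_N(0|\X)=1 .
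\end{equation}
When $\x_i\in\pa$ it obeys
$(D\partial_{\n_i}+\kappa\mathbf{1}_\Gamma)S_N=0$, where $\n_i$ is the outward
normal. For $\kappa=\infty$ the condition on $\Gamma$ is $S_N=0$. We understand
this problem in the standard weak sense \cite{Fukushima}. Its solution is then
given by the self-adjoint sub-Markov semigroup on $L_2(\mu)$ associated with the
form
\begin{equation}
\label{eq:form}
\E(f)=D\,\overline{|\nabla f|^2}+\kappa\B(f),\qquad
\B(f)=\frac{1}{Q_N}\sum_i\int_{\{\x_i\in\Gamma\}}f^2e^{-H},
\end{equation}
where the last integrals are surface integrals. The form is defined on those
$f\in L_2(\mu)$ which are locally $H^1$ away from the collision sets
$\{\x_i=\x_j\}$ and make it finite. For $\kappa=\infty$ one imposes $\B(f)=0$.
The collision sets have codimension $d\geq2$ and carry no boundary condition.
Self-adjointness gives
\begin{equation}
\label{eq:semigroup}
\overline{S_N(t_1)S_N(t_2)}=\overline{S_N(t_1+t_2)},
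\end{equation}
an identity that was used for independent particles in \cite{GMO20}.

\section{Theory}
\label{sec:theory}

\subsection{Summary of equilibrium properties}
\label{sec:recall}

We rely on one theorem of equilibrium statistical mechanics, the existence of
the free energy for stable tempered potentials (see \cite{Fisher64} and Sec.~3.4
of \cite{Ruelle69}). For our potentials, and with $a=1$, it states that for any
smooth bounded domain $\Omega'$
\begin{equation}
\label{eq:thermo}
\frac1N\ln\frac{Q_N(L\Omega')}{N!}\to G(v)\qquad
\Bigl(L\to\infty,\quad \frac{|L\Omega'|}{N}\to v\in(0,\infty)\Bigr),
\end{equation}
where $G$ is finite, concave and independent of $\Omega'$. The function $G$ is
differentiable \cite{Dobrushin67,Ruelle70} and $G'>0$; both facts are recovered
in Appendix \ref{sec:wall}. The osmotic pressure and the compressibility factor
are
\begin{equation}
\Pi=\frac{k_BT}{a^d}\,G'(1/\varrho),\qquad
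Z=\frac{\Pi|\Omega|}{Nk_BT}=\frac{G'(1/\varrho)}{\varrho}.
\end{equation}
They define a length, a dimensionless reactivity and a time scale,
\begin{equation}
\label{eq:scales}
\ell=\frac{k_BT}{\Pi|\Gamma|}=\frac{|\Omega|}{ZN|\Gamma|},\qquad
h=\frac{\kappa\ell}{D},\qquad \tau=\frac{\ell^2}{D}+\frac{\ell}{\kappa}.
\end{equation}

The bulk quantity $\Pi$ enters our problem through the following property of the
wall. We describe a point near the boundary by its distance $y$ to $\pa$ and its
foot point $\s\in\pa$. Let $\chi:\pa\to[0,1]$ be smooth and not identically zero,
and let $P_\delta$ be the probability under $\mu$ that the layer
$\{y<\delta\chi(\s)\}$ contains no particle. We prove in Appendix \ref{sec:wall}
that, uniformly in $0<\delta\leq a$,
\begin{equation}
\label{eq:void}
\ln P_\delta=-\bigl(1+o(1)\bigr)\frac{\alpha\delta}{\ell},\qquad
\alpha=\frac{1}{|\Gamma|}\int_{\pa}d\s\,\chi(\s).
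\end{equation}
The limit $\delta\to0$ is a local form of the classical contact theorem, by
which the mean density at a hard wall is $\Pi/(k_BT)$ \cite{Lebowitz60}. For
rigorous work on the equality of mechanical and thermodynamic pressures see
\cite{Presutti75}. The mean density alone is not sufficient for us, since it
would allow the contact density to fluctuate from sample to sample. We need
Eq.~(\ref{eq:void}) for $\delta$ of the order of $\ell$ and larger.

\subsection{Distribution and moments of the fFPT}
\label{sec:main}

Let $\T_*$ be the random time with the survival probability
\begin{equation}
\label{eq:Sstar}
S_*(t)=\exp\biggl(-\frac{\Pi|\Gamma|}{k_BT}F_\kappa(t)\biggr),\qquad
F_\kappa(t)=2\sqrt{\frac{Dt}{\pi}}
-\frac{D}{\kappa}\Bigl[1-\erfcx\bigl(\kappa\sqrt{t/D}\bigr)\Bigr].
\end{equation}
Here $\erfcx(x)=e^{x^2}\erfc(x)$, and the second term of $F_\kappa$ is absent for
$\kappa=\infty$.

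\medskip\noindent
\textbf{Main result.} \textit{Under the assumptions of Section \ref{sec:model},
for every reduced density $\varrho>0$ and every $k>0$, one has as $N\to\infty$}
\begin{equation}
\label{eq:main}
\sup_{0<\kappa\leq\infty}\;\sup_{t\geq0}\;
\bigl|\overline{S_N(t)}-S_*(t)\bigr|\to0,\qquad
\sup_{0<\kappa\leq\infty}\;
\Biggl|\frac{\overline{\langle\T_N^k\rangle}}
{k\int_0^\infty dt\,t^{k-1}S_*(t)}-1\Biggr|\to0 .
\end{equation}

The physical picture is simple. By Eq.~(\ref{eq:void}), the particles closest to
the target lie at distances of order $\ell$ from it. Since
$\ell/a\propto N^{-(d-1)/d}$, they reach it after a displacement that is tiny
compared with the range of the forces. The interactions decide how many
particles are available, but have no time to affect their motion.

The proof rests on three statements.

(i) If $h\in(0,\infty]$ and $u>0$ are fixed, then
$\overline{S_N(u\ell^2/D)}\to S_*(u\ell^2/D)$. The right-hand side depends only
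on $u$ and $h$. This is shown in Appendix \ref{sec:dynamics}.

(ii) If $h\to0$ at any rate as $N\to\infty$, then $\kappa\T_N/\ell$ and
$\kappa\T_*/\ell$ both converge in law to the exponential variable of unit mean.
This is shown in Appendix \ref{sec:weak}.

(iii) For each $k>0$ there are $C_k$ and $N_k$ such that
\begin{equation}
\label{eq:tail}
\overline{S_N(u\tau)}+S_*(u\tau)\leq C_k\,u^{-k}\qquad
(u\geq1,\;\;N\geq N_k,\;\;0<\kappa\leq\infty).
\end{equation}
This is shown in Appendix \ref{sec:tail}.

To deduce Eq.~(\ref{eq:main}), it suffices by compactness to consider sequences
of $N$ and $\kappa$ along which $h$ has a limit $h_0\in[0,\infty]$. If $h_0>0$,
we use (i), the monotonicity of $S_N$ in $\kappa$, and the continuity of
$S_*(u\ell^2/D)$ in $h\in(0,\infty]$. If $h_0=0$, we use (ii). In both cases
$\T_N/\tau$ and $\T_*/\tau$ converge in law to the same positive variable. Its
distribution function is continuous, so the convergence of the survival
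probabilities is uniform in time. By (iii), all moments converge as well, and
their common limits are finite and positive. This proves Eq.~(\ref{eq:main}).

\subsection{Mean fFPT}
\label{sec:mean}

\subsubsection{Perfect reactivity}

For $\kappa=\infty$, Eq.~(\ref{eq:Sstar}) is a Weibull law of index $1/2$, and
for $k=1,2,\ldots$
\begin{equation}
\label{eq:perfect}
\overline{\langle\T_N^k\rangle}\simeq(2k)!\biggl(\frac{\pi\ell^2}{4D}\biggr)^k,
\qquad
\overline{\langle\T_N\rangle}\simeq\frac{\pi|\Omega|^2}{2D|\Gamma|^2(ZN)^2}.
\end{equation}
The coefficient $D$ is the bare one of Eq.~(\ref{eq:langevin}). Neither the
long-time self-diffusion coefficient nor the collective one appears. At low
concentration $[A]=N/|\Omega|$ one has $Z\approx1+B_2[A]$, where $B_2$ is the
second virial coefficient. The relative correction to Eq.~(\ref{eq:ideal}) is
then $-2B_2[A]$. Unlike the $O(1/N)$ corrections found in \cite{GMO20}, it does
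not vanish in a large system. In a dense solution the effect is large. As an
indication for steeply repulsive particles, the Carnahan-Starling equation of
state \cite{Carnahan69} gives $Z\approx4$ at volume fraction $0.3$, which
corresponds to a mean fFPT about $16$ times shorter than the ideal one.

\subsubsection{Partial reactivity}

For a fixed finite $\kappa$ one has $h\to0$, the limit law is exponential, and
\begin{equation}
\label{eq:partial}
\overline{\langle\T_N^k\rangle}\simeq k!\biggl(\frac{\ell}{\kappa}\biggr)^k,
\qquad
\overline{\langle\T_N\rangle}\simeq\frac{|\Omega|}{\kappa|\Gamma|ZN}.
\end{equation}
Because Eq.~(\ref{eq:main}) is uniform in $\kappa$, it also locates the
crossover. Equation (\ref{eq:perfect}) applies for
$ZN\ll\kappa|\Omega|/(D|\Gamma|)$, Eq.~(\ref{eq:partial}) in the opposite case,
and the integral of $S_*$ in between. As a check, expanding this integral for
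small $h$ gives $(\ell/\kappa)(1+\sqrt h+\ldots)$, which for $Z=1$ agrees with
the two-term formula of \cite{GMO20}. For interacting particles at fixed
$\kappa$ we claim only the leading term.

\subsection{Variance of the fFPT}
\label{sec:variance}

Following \cite{GMO20}, we separate the fluctuations due to the trajectories
from those due to the starting points. Integrating Eq.~(\ref{eq:semigroup}) over
both times gives, for any $N$,
\begin{equation}
\overline{\langle\T_N\rangle^2}=\int_0^\infty dt\,t\,\overline{S_N(t)}
=\frac12\,\overline{\langle\T_N^2\rangle}.
\end{equation}
Equations (\ref{eq:perfect}) and (\ref{eq:partial}) then yield
\begin{equation}
\label{eq:variance}
\frac{\overline{\langle\T_N^2\rangle-\langle\T_N\rangle^2}}
{\bigl[\overline{\langle\T_N\rangle}\bigr]^2}\to
\begin{cases}3,&\kappa=\infty,\\ 1,&\kappa<\infty,\end{cases}
\qquad
\frac{\overline{\langle\T_N\rangle^2}}
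{\bigl[\overline{\langle\T_N\rangle}\bigr]^2}-1\to
\begin{cases}2,&\kappa=\infty,\\ 0,&\kappa<\infty.\end{cases}
\end{equation}
These limits do not depend on the potential or on the density. The same
computation applies to independent particles. The values $3$ and $2$ should thus
replace the values $0.44$ and $3.24$ in the arXiv version of \cite{GMO20}, which
do not add up to the total relative variance $5$ implied by the moments obtained
there. For a perfect target the mean fFPT keeps fluctuating from one initial
configuration to another. For a partially reactive target it is self-averaging,
so that the mean in Eq.~(\ref{eq:partial}) also describes a single typical
configuration.

\section{Discussion}
\label{sec:discussion}

We have shown that the $1/N^2$ and $1/N$ laws for the mean fFPT persist in an
interacting system of any density, and we have found their exact prefactors. The
only information needed about the forces is the equation of state. At leading
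order, interactions accelerate the first reaction if $Z>1$ and delay it if
$Z<1$. Since $\Pi$ is a non-decreasing function of the density, adding searchers
of a given kind never slows the reaction down at this order.

It may, however, fail to speed it up. If the isotherm has a flat part, as it
does at the coexistence of a dilute and a condensed phase, then the limit law
(\ref{eq:Sstar}) is the same for all concentrations in that range. The law also
depends on the target only through its area, wherever the two phases are located
in the container. This gives a precise form, for equilibrium initial conditions,
to Bao's suggestion \cite{Bao26} that phase separation can make the fastest time
independent of $N$.

The result also clarifies the role of coarse-grained theories such as
\cite{Agranov18}. They describe times for which $\sqrt{Dt}\gg a$. At a finite
reduced density and for a perfect target much larger than the particles, the
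first reaction occurs when $\sqrt{Dt}\sim\ell\ll a$. In this regime a
hydrodynamic description concerns the far tail of the distribution, whereas the
moments are fixed by the microscopic contact layer.

Several questions remain open. We have obtained the leading order, without a
rate of convergence. Our assumptions exclude strictly hard cores and forces of
infinite range. The model contains no hydrodynamic interactions and no
adsorption potential at the wall, both of which can be expected to change the
prefactors. Finally, for a target of molecular size the length $\ell$ is no
longer small compared with $a$, and we expect the many-body dynamics to matter.

\appendix

\section{Local bounds on the Gibbs measure}
\label{sec:local}

In all Appendices we measure lengths in units of $a$ and times in units of
$a^2/D$. The container becomes $\Lambda=L\Omega$ with $L=1/a$, the target becomes
$L\Gamma$, and
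\begin{equation}
N=\varrho|\Omega|L^d,\qquad 1/\ell=G'(1/\varrho)|\Gamma|L^{d-1}.
\end{equation}
A point near the wall has distance $y$ to $\partial\Lambda$ and foot point
$L\s$. We always take $L$ large. The letters $C$ and $c$ denote positive
constants that may change from line to line and are independent of $L$ and
$\kappa$. The letter $K$ denotes a factor of the form $Ce^{C\sqrt{\ln L}}$, so
that $K=L^{o(1)}$.

The bounds of this Appendix hold uniformly for $n\leq2\varrho|\Lambda'|$
particles in any container $\Lambda'$ of diameter $O(L)$. They are simple
finite-range versions of Ruelle's superstability estimates \cite{Ruelle70}. We
prove them because we need them in the canonical ensemble. Let
\begin{equation}
n_*=\max_bn_b,\qquad e_*=\max_i\sum_{j\neq i}\phi_+(|\x_i-\x_j|),
\end{equation}
and let $U(\x)=\sum_j\phi(|\x-\x_j|)$ be the energy of a particle at $\x$ in the
field of the others.

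\subsection{Insertion of a particle}

Fix $n-1$ particles and surround them by balls of a radius $r_0=r_0(\varrho)$ so
small that they cover at most half of $\Lambda'$. The mean of $U$ over the rest
of $\Lambda'$ is at most $4\varrho\int_{|\x|>r_0}d\x\,\phi_+(|\x|)$. Jensen's
inequality gives $\int_{\Lambda'}e^{-U}\geq c|\Lambda'|$, and hence
\begin{equation}
\label{eq:insert}
Q_n\geq c|\Lambda'|\,Q_{n-1},\qquad
\binom nk\frac{Q_{n-k}}{Q_n}\leq\frac{C^k}{k!}.
\end{equation}

\subsection{Local density and local energy}

Suppose that $n_*=m\geq1$ is attained in the cube $b$. Let $W_j$ be the block of
$(2j+1)^d$ cubes centred at $b$, and let $q_j$ be the sum of the squared
occupation numbers in $W_j$. Then $m^2\leq q_j\leq(2j+1)^dm^2$, which excludes
exponential growth of $q_j$. For any $\eta>0$ there is thus an index
$1\leq j\leq j_0(\eta,d)$ with $q_{j+1}\leq(1+\eta)q_{j-1}$. Only neighbouring
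cubes interact and $\phi\geq-C$, so the interaction between $W_j$ and its
exterior is at least $-C(q_{j+1}-q_{j-1})\geq-C\eta q_j$. We choose
$C\eta=A/2$. By Eq.~(\ref{eq:A2}), deleting all particles in $W_j$ then lowers
$H$ by at least $Am^2/2-Cm$. Summing over $b$, $j$ and the number $k$ of deleted
particles, we find
\begin{equation*}
\mu\{n_*=m\}\leq e^{-Am^2/2+Cm}\sum_{b,j,k}\binom nk|W_j|^k\frac{Q_{n-k}}{Q_n}
\leq CL^de^{-Am^2/2+Cm}.
\end{equation*}
It follows that
\begin{equation}
\label{eq:nstar}
\mu\{n_*\geq m\}\leq CL^de^{-cm^2},\qquad
\overline{e^{\lambda n_*}}\leq K\quad\mbox{for each fixed }\lambda .
\end{equation}

The one-particle density $\varrho_1(\x)$ equals $nQ_{n-1}/Q_n$ times the average
of $e^{-U(\x)}$ in the system of $n-1$ particles. A similar formula, with two
insertions, holds for the pair density $\varrho_2$. Since
$U(\x)\geq\sum_j\phi_+(|\x-\x_j|)-Cn_*$, Eqs.~(\ref{eq:insert}) and
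(\ref{eq:nstar}) give
\begin{equation}
\label{eq:densities}
\varrho_1(\x)\leq K,\qquad
\varrho_2(\x,\x')\leq Ke^{-\phi(|\x-\x'|)},\qquad
\mu\{e_*\geq m\}\leq KL^de^{-m}.
\end{equation}
For the last bound one restricts the average in $\varrho_1$ to the event
$\sum_j\phi_+(|\x-\x_j|)\geq m$ and integrates over $\x$.

\subsection{Regular configurations}

We call a configuration \textit{regular} if $n_*\leq\ln^2L$ and
$e_*\leq\ln^2L$. By the above bounds,
\begin{equation}
\label{eq:irregular}
\mu\{\X\mbox{ is not regular}\}\leq e^{-\frac12\ln^2L}.
\end{equation}
If $\X$ is regular and $|\x_i'-\x_i|\leq L^{-1/2}$ for all $i$, then
\begin{equation}
\label{eq:displace}
|H(\X')-H(\X)|\leq K\sum_i|\x_i'-\x_i| .
\end{equation}
Indeed, Eq.~(\ref{eq:A1}) gives $|\phi'|\leq Cg^2$, so that $1/g$ is a Lipschitz
function. Hence $g\leq2(1+\ln^2L)$ for all pairs along the segment from $\X$ to
$\X'$. On this segment each particle feels at most $C\ln^2L$ pair forces, each
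bounded by $C\ln^4L$.

\section{Probability of an empty boundary layer}
\label{sec:wall}

Here we prove Eq.~(\ref{eq:void}). Emptying a layer of width $\ell$ changes
$\ln Q_N$ by an amount of order one, while Eq.~(\ref{eq:thermo}) has an error
$o(N)$. We bridge this gap by convexity. A related condition on the second
derivative of the energy under dilations was used by Pastur \cite{Pastur73} to
prove the continuity of the pressure.

Let $\mathbf{V}$ be a smooth, compactly supported vector field on $\mathbb{R}^d$
that equals $-\chi\n$ on $\pa$. For $|s|\leq s_0$ with $s_0$ small, the map
$\Phi_s(\bm\xi)=\bm\xi+s\mathbf{V}(\bm\xi)$ is a diffeomorphism. We set
\begin{equation}
\Omega_s=\Phi_s(\Omega),\qquad G_N(s)=\frac1N\ln\frac{Q_N(L\Omega_s)}{N!}.
\end{equation}
The domain $L\Omega_{\delta/L}$ is $\Lambda$ with the layer
$\{y\leq\delta\chi\}$ removed, so that
\begin{equation}
\label{eq:PG}
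\ln P_\delta=N\bigl[G_N(\delta/L)-G_N(0)\bigr].
\end{equation}

We first show that $G_N(s)+Cs^2$ is convex, with $C$ independent of $N$. A change
of variables gives $Q_N(L\Omega_s)=L^{dN}\int_{\Omega^N}e^{-H_s}$, where
\begin{equation*}
H_s=\sum_{i<j}\phi\bigl(r_{ij}(s)\bigr)-\sum_i\ln\det\nabla\Phi_s(\bm\xi_i),
\qquad r_{ij}(s)=L\bigl|\Phi_s(\bm\xi_i)-\Phi_s(\bm\xi_j)\bigr| .
\end{equation*}
As $\mathbf{V}$ is Lipschitz and $s_0$ is small, we have
$|r_{ij}'|+|r_{ij}''|\leq Cr_{ij}$, and each $r_{ij}$ varies by at most a factor
$2$ on $[-s_0,s_0]$. By Eq.~(\ref{eq:A1}), $g(r_{ij})$ then varies by a bounded
factor. For any given $s$, the first two derivatives of $s'\mapsto H_{s'}$ are
therefore bounded on the whole interval by $CM_s$, where
\begin{equation*}
M_s=N+\sum_{i<j}g\bigl(r_{ij}(s)\bigr)\mathbf{1}_{\{r_{ij}(s)<2\}}
\leq N+H+C\sum_bn_b^2\leq C(H+CN).
\end{equation*}
Here $H$ and $n_b$ refer to the configuration in $L\Omega_s$, and the last step
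uses Eq.~(\ref{eq:A2}). Let $\mathbb{E}_s$ be the Gibbs average in this
container. Jensen's inequality and Eq.~(\ref{eq:insert}) give
$e^{\mathbb{E}_sH}\leq\mathbb{E}_se^{H}=|L\Omega_s|^N/Q_N\leq c^{-N}$, whence
$\mathbb{E}_sM_s\leq CN$. Using Jensen's inequality once more,
\begin{equation*}
G_N(s')-G_N(s)\geq-\frac1N\mathbb{E}_s\bigl[H_{s'}-H_s\bigr]
\geq-\frac{s'-s}{N}\,\mathbb{E}_s\bigl[\partial_sH_s\bigr]-C(s'-s)^2 .
\end{equation*}
Thus $G_N(s)+Cs^2$ has a supporting line at every point and is convex.

By Eq.~(\ref{eq:thermo}), $G_N(s)\to G(v(s))$, where
$v(s)=|\Omega_s|/(\varrho|\Omega|)$ is smooth and
$v'(0)=-\alpha|\Gamma|/(\varrho|\Omega|)\neq0$. The limit $G(v(s))+Cs^2$ is
convex, so its slope cannot jump downwards at $s=0$. The slope cannot jump
upwards either, because $G$ is concave. Hence $G'(1/\varrho)$ exists. It is
positive, because Eq.~(\ref{eq:insert}) gives $G(v)\geq\ln(cv)$ for
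$v\geq1/\varrho$, and a concave function that tends to $+\infty$ has a positive
slope.

For $0<s\leq\epsilon$, the difference quotient of $G_N(s)+Cs^2$ between $0$ and
$s$ lies between the corresponding quotients at $-\epsilon$ and at $\epsilon$.
Letting $N\to\infty$ and then $\epsilon\to0$, we conclude that
$[G_N(s)-G_N(0)]/s\to G'(1/\varrho)v'(0)$ uniformly in $0<s\leq1/L$. Together
with Eq.~(\ref{eq:PG}) this is Eq.~(\ref{eq:void}).

We record one consequence. The weight $e^{-H}$ is continuous, so the limit
$\delta\to0$ in Eq.~(\ref{eq:void}) gives
$\ell\int_{\partial\Lambda}\chi\varrho_1\to\alpha$. Since $\Gamma$ is open and
its rim has zero area, $\alpha$ can be made arbitrarily close to $1$, both with
$\chi\leq\mathbf{1}_\Gamma$ and with $\chi\geq\mathbf{1}_\Gamma$. Therefore
\begin{equation}
\label{eq:contact}
\ell\,\B(1)=\ell\int_{L\Gamma}\varrho_1\to1 .
\end{equation}

\section{Survival probability at short times}
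\label{sec:dynamics}

Here we prove statement (i). We fix $h\in(0,\infty]$ and $u>0$, and set
$\kappa=h/\ell$. Constants may now depend on $u$. A free particle started at $y$
on a half-line has reacted by time $t$ with probability \cite{Carslaw}
\begin{equation}
w(t,y)=\erfc\biggl(\frac{y}{\sqrt{4t}}\biggr)
-e^{\kappa y+\kappa^2t}\,\erfc\biggl(\frac{y}{\sqrt{4t}}+\kappa\sqrt t\biggr),
\end{equation}
where the second term is absent for $\kappa=\infty$. This function solves the
heat equation, takes values in $[0,1]$ and decreases with $y$. At $y=0$ it obeys
$-\partial_yw=\kappa(1-w)$, or $w=1$ if $\kappa=\infty$. Moreover,
$\int_0^\infty dy\,w=F_\kappa(t)$ and $F_\kappa(u\ell^2)=\ell F_h(u)$.

Let $\zeta(y)\in[0,1]$ be smooth, equal to $1$ for $y\leq1/2$ and to $0$ for
$y\geq1$. We compare $S_N$ with the product
\begin{equation}
\Psi(t,\X)=\prod_i\psi(t,\x_i),\qquad
\psi(t,\x)=1-\chi(\s)\zeta(y)w(t,y).
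\end{equation}

\subsection{Comparison with the product}

Let $R=(\partial_t-\L)\Psi$. Since $0\leq\psi\leq1$,
\begin{equation*}
|R|\leq\sum_i|(\partial_t-\Delta)\psi(t,\x_i)|
+\sum_{i\neq j}|\phi'(|\x_i-\x_j|)|\,|\nabla\psi(t,\x_i)| .
\end{equation*}
In the first sum the terms $\partial_tw$ and $\partial_y^2w$ cancel, because
$|\nabla y|=1$. Hence $|(\partial_t-\Delta)\psi|$ and $|\nabla\psi|$ are both at
most $C(w+|\partial_yw|)\mathbf{1}_{\{y<1\}}$, whose integral over $\Lambda$ is
at most $CL^{d-1}$. The function $|\phi'|e^{-\phi}$ is bounded by
Eq.~(\ref{eq:A1}). Equation (\ref{eq:densities}) thus gives
$\overline{|R|}\leq KL^{d-1}$ for all $t>0$.

For finite $\kappa$, the boundary expression
$(\partial_\n+\kappa\mathbf{1}_\Gamma)\psi$ equals $\kappa(1-\chi)$ on the target
and $-\kappa\chi(1-w)$ elsewhere. It is non-negative if
$\chi\leq\mathbf{1}_\Gamma$, and we then set $f=S_N-\Psi$. It is non-positive if
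$\chi\geq\mathbf{1}_\Gamma$, and we then set $f=\Psi-S_N$. We test the equation
for $f$ with $\vartheta(f)=\min\{f_+/\epsilon,1\}$ and integrate by parts. The
collision sets do not contribute, since a cut-off at distance $r$ from them
produces an error $O(r^{d-1})$. In both cases the boundary terms are
non-positive, so that
\begin{equation}
\label{eq:kato}
\overline{\vartheta(f)\,\partial_tf}\leq
-\overline{\vartheta'(f)|\nabla f|^2}+\overline{|R|}\leq KL^{d-1}.
\end{equation}
The same holds for $\kappa=\infty$. Indeed, $f\leq0$ on the target in both cases,
so that $\vartheta(f)$ is an admissible test function. On the rest of the wall
$\partial_\n\psi=\chi\,\partial_yw$ is zero in the first case and non-positive in
the second.

As $t\to0$ we have $f\to0$ in $L_1(\mu)$. We integrate Eq.~(\ref{eq:kato}) up to
$t=u\ell^2$ and let $\epsilon\to0$. This gives
$\overline{f_+}\leq KL^{d-1}\ell^2\to0$, and therefore
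\begin{equation}
\label{eq:sandwich}
\overline{S_N}\leq\overline{\Psi}+o(1)\quad(\chi\leq\mathbf{1}_\Gamma),\qquad
\overline{S_N}\geq\overline{\Psi}-o(1)\quad(\chi\geq\mathbf{1}_\Gamma).
\end{equation}

\subsection{Gibbs average of the product}

We now compute $\overline\Psi$ at $t=u\ell^2$ by interpreting $\Psi$ as a
Jacobian. Let $I(y)=\int_y^\infty dy'\,\zeta(y')w(t,y')$ and $\delta=I(0)$. The
bound $w\leq\erfc(y/\sqrt{4t})$ implies
\begin{equation}
\delta=\bigl(1+o(1)\bigr)\ell F_h(u),\qquad
\int_0^\infty dy\,I(y)\leq u\ell^2 .
\end{equation}
The map $\Theta:(\s,y)\mapsto(\s,y+\chi(\s)I(y))$ is the identity for $y\geq1$,
and its derivative in the normal direction is $\psi$, which is positive for
$y>0$. It maps $\Lambda$ one-to-one onto $\Lambda'=L\Omega_{\delta/L}$ and moves
each point by at most $\delta\leq L^{-1/2}$. We apply it to all particles and
write $\Xi=\sum_i|\Theta\x_i-\x_i|$. Taking the curvature of the wall into
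account, the Jacobian is $J=\Psi e^{O(\Xi/L)}$. Define $\gamma(\X)$ by
\begin{equation}
\label{eq:jacobian}
\Psi\,e^{-H(\X)}=e^{\gamma(\X)}\,J\,e^{-H(\Theta\X)} .
\end{equation}
By Eq.~(\ref{eq:displace}), $|\gamma|\leq K\Xi$ if either $\X$ or $\Theta\X$ is
regular.

If $\X$ has the law $\mu$, the bound on $\varrho_1$ shows that the mean of $\Xi$
is at most $KL^{d-1}\ell^2$. The same is true if $\Theta\X$ has the Gibbs law
$\mu'$ in $\Lambda'$, because a point that arrives at height $y'$ has moved by at
most $I((y'-\delta)_+)$. Together with Eq.~(\ref{eq:irregular}), this shows that
for any $\epsilon>0$ the set $E=\{|\gamma|\leq\epsilon\}$ satisfies $\mu(E)\to1$
and $\mu'(\Theta E)\to1$. Integrating Eq.~(\ref{eq:jacobian}) over $E$ gives
\begin{equation*}
e^{-\epsilon}P_\delta\,\mu'(\Theta E)\leq\int_E\Psi\,d\mu
\leq e^{\epsilon}P_\delta .
\end{equation*}
Since $0\leq\Psi\leq1$, Eq.~(\ref{eq:void}) yields
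$\overline\Psi\to e^{-\alpha F_h(u)}$. We insert this limit into
Eq.~(\ref{eq:sandwich}) and let $\alpha\to1$ from either side. The result is
$\overline{S_N(u\ell^2)}\to e^{-F_h(u)}$, which is statement (i).

\section{Weak reactivity}
\label{sec:weak}

Here we prove statement (ii). The time $\ell/\kappa$ can now be arbitrarily long,
so that the preceding comparison cannot be used directly. From
$F_h'(u)=h\,\erfcx(h\sqrt u)$ we get
\begin{equation}
\label{eq:smallh}
F_h(x/h)=\int_0^xdx'\,\erfcx\bigl(\sqrt{hx'}\bigr)\to x\qquad(h\to0),
\end{equation}
which settles the claim for $\T_*$. For $\T_N$ we fix $q>0$, put
$p=q\kappa/\ell$, and use the variational formula for the resolvent of the form
(\ref{eq:form}):
\begin{equation}
Y_N(h)\equiv p\int_0^\infty dt\,e^{-pt}\,\overline{S_N(t)}
=\sup_f\biggl\{2\overline f-\overline{f^2}
-\frac{\ell^2}{qh}\overline{|\nabla f|^2}-\frac{\ell}{q}\B(f)\biggr\}.
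\end{equation}
Let $h_N\to0$. Constant trial functions and Eq.~(\ref{eq:contact}) give
$\liminf Y_N(h_N)\geq q/(1+q)$. On the other hand, the supremum is a
non-decreasing function of $h$. For every fixed $h>0$, statement (i) therefore
implies
\begin{equation*}
\limsup Y_N(h_N)\leq\lim Y_N(h)=q\int_0^\infty dx\,e^{-qx-F_h(x/h)} .
\end{equation*}
By Eq.~(\ref{eq:smallh}) the right-hand side tends to $q/(1+q)$ as $h\to0$. The
Laplace transform $1-Y_N(h_N)$ of the variable $\kappa\T_N/\ell$ thus converges to
$1/(1+q)$, which proves (ii).

\section{Long-time behaviour}
\label{sec:tail}

Here we prove statement (iii). For $S_*$ it is elementary. The concavity of $F_h$
and the bound $\erfcx(x)\geq c/(1+x)$ give $F_h(x)\geq cx/(h^{-1}+\sqrt x)$.
Taking $x=u(1+1/h)$ we obtain $S_*(u\tau)\leq e^{-c\sqrt u}$ for $u\geq1$.

For $S_N$ we use the idea behind weak Poincar\'e inequalities \cite{Rockner01}.
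If $E$ is a set of configurations and $\theta>0$, then
\begin{equation}
\label{eq:weakP}
\int_Ef^2d\mu\leq\theta\,\E(f)\;\;\mbox{for all }f
\qquad\Longrightarrow\qquad
\overline{S_N(t)}\leq e^{-t/\theta}+\mu(E^c).
\end{equation}
To see this, take $f=S_N(t|\cdot)$, so that $0\leq f\leq1$ and
$\overline{f^2}=\overline{S_N(2t)}$ by Eq.~(\ref{eq:semigroup}). Then
$\partial_t\overline{f^2}=-2\E(f)\leq-(2/\theta)[\overline{f^2}-\mu(E^c)]$, and
integration gives the claim. We apply it to two families of sets.

\subsection{A particle close to the target}

Fix $\chi\leq\mathbf{1}_\Gamma$ and let $\delta\leq L^{-1/2}$. Let $E$ be the set
of regular configurations with a particle in the layer $\{y<\delta\chi\}$. We
freeze all coordinates except $y_i$, which runs over a segment of length
$\delta'=\delta\chi(\s_i)$ that ends on the target. On this segment
\begin{equation*}
\int_0^{\delta'}dy_i\,f^2\leq2\delta f^2\big|_{y_i=0}
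+\delta^2\int_0^{\delta'}dy_i\,(\partial_{y_i}f)^2 .
\end{equation*}
If the segment contains a regular configuration, Eq.~(\ref{eq:displace}) shows
that the weight $e^{-H}$, multiplied by the volume element, varies along it by at
most a factor $2$. The other segments do not meet $E$. Integrating over the
frozen coordinates and summing over $i$, we obtain the hypothesis of
Eq.~(\ref{eq:weakP}) with $\theta=C(\delta^2+\delta/\kappa)$. We choose
$\delta=u^{1/3}\ell$, which is allowed for $u\leq L$ because $\ell\leq C/L$. Then
$\theta\leq Cu^{2/3}\tau$, and Eqs.~(\ref{eq:void}) and (\ref{eq:irregular}) give
\begin{equation}
\label{eq:tail1}
\overline{S_N(u\tau)}\leq2e^{-cu^{1/3}}+e^{-\frac12\ln^2L}\qquad(1\leq u\leq L).
\end{equation}

\subsection{A particle with a free path to the target}

The last term in Eq.~(\ref{eq:tail1}) does not decay with time, so a second bound
is needed. For $M\geq1$ let $E_M=\{n_*\leq M,\ e_*\leq LM\}$. We claim that
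\begin{equation}
\label{eq:far}
\int_{E_M}f^2d\mu\leq Ce^{CM}\bigl(L^2+L/\kappa\bigr)\E(f).
\end{equation}
An arbitrary particle may be caged by its neighbours. The point is to select one
that is not.

\textit{Geometry.} We cover $\overline\Omega$ by finitely many open balls
$B_0,B_1,\ldots$, with centres $\z_0,\z_1,\ldots$, chosen independently of $L$.
The centre $\z_0$ lies outside $\Omega$, at a small distance $r_0$ along the
normal from a point of $\Gamma$, and $B_0$ has radius $2r_0$. Since $\pa$ is
nearly flat on this scale, $B_0\cap\Omega$ is a lens, and each of its points is
joined to $\Gamma$ by a segment in $\Omega$ directed at $\z_0$. For $j\geq1$ we
require that $\z_j\in\Omega$ lies in one of the earlier balls, and that
$B_j\cap\Omega$ is star-shaped about $\z_j$. Such a cover exists. Interior points
are covered by small interior balls, and boundary points by balls constructed
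like $B_0$ but centred on the inner side of the wall. One extracts a finite
subcover and inserts chains of interior balls that link each centre to $B_0$.

The set $\Omega\cap(B_0\cup\ldots\cup B_{j-1})$ is connected. By thickening a path
in it from $\Gamma$ to $\z_j$, we obtain a connected Lipschitz domain
$V_j\subset\Omega$ whose closure lies in $B_0\cup\ldots\cup B_{j-1}$. It contains
a ball of some radius $2r_j$ about $\z_j$, and its boundary contains an open
piece of $\Gamma$. The Friedrichs inequality on $V_j$ reads, after dilation,
\begin{equation}
\label{eq:friedrichs}
\int_{LV_j}f^2\leq CL^2\int_{LV_j}|\nabla f|^2
+CL\int_{L(\Gamma\cap\partial V_j)}f^2 .
\end{equation}

\textit{Energy barrier.} Given a configuration in $E_M$, let $j$ be the first
index for which $LB_j$ contains a particle. We select the particle nearest to
$L\z_j$ and take $L\z_j$ as the origin. Let $\x$ be the position of this
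particle, and let $\x'=\lambda\x$ with $0<\lambda\leq1$ and $|\x'|\geq r_jL$. Any
other particle $\z$ satisfies $|\z|\geq|\x|$. The distances $r=|\z-\x|$ and
$r'=|\z-\x'|$ therefore obey
\begin{equation*}
r'^2=\lambda r^2+(1-\lambda)\bigl(|\z|^2-\lambda|\x|^2\bigr)
\geq\lambda r^2+|\x-\x'|^2 .
\end{equation*}
If $r'<1$, it follows that $|\x-\x'|<1$, and hence that $r<2$,
$1-\lambda\leq C/L$ and $r'\geq(1-C/L)r$. We then have
$\phi(r')\leq\phi(r)+C+Cg(r)/L$, by $\phi'\leq C$ if $r'\geq r$ and by
$r|\phi'|\leq Cg$ if $r'<r$. If $r'\geq1$, then
$\phi(r')=0\leq\phi(r)+C\mathbf{1}_{\{r<1\}}$. Summing over the other particles,
\begin{equation}
\label{eq:barrier}
U(\x')\leq U(\x)+C(n_*+e_*/L)\leq U(\x)+CM .
\end{equation}

\textit{Transport to the target.} We freeze all particles except the $i$th and
regard $f$ as a function of its position. Let $\Sigma$ be the set of its
positions for which the configuration is in $E_M$ and this particle is selected
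with index $j$. On almost every ray, and for $\x\in\Sigma$, the Cauchy-Schwarz
inequality and Eq.~(\ref{eq:barrier}) give
\begin{equation}
\label{eq:ray}
f(\x)^2e^{-U(\x)}\leq Ce^{CM}\biggl[f(\x')^2e^{-U(\x')}
+L\int_{[\x',\x]}|\nabla f|^2e^{-U}\biggr],
\end{equation}
where the integral is taken along the segment. For $j=0$ we let $\x'$ be the
point where the ray meets $L\Gamma$. For $j\geq1$ and non-empty $\Sigma$, the
earlier balls contain no particle. Hence $U=0$ on the closure of $LV_j$, and
$|\x|\geq2r_jL$. In this case we average Eq.~(\ref{eq:ray}) over
$r_jL<|\x'|<2r_jL$.

We now integrate over $\x\in\Sigma$ in polar coordinates. All radii involved are
comparable to $L$. The first term in the brackets contributes at most
$CL\int_{L\Gamma}f^2e^{-U}$ for $j=0$, and at most $C\int_{LV_j}f^2$ for
$j\geq1$. Using Eq.~(\ref{eq:friedrichs}), we get in both cases
\begin{equation*}
\int_\Sigma f^2e^{-U}\leq Ce^{CM}\biggl[L^2\int_\Lambda|\nabla f|^2e^{-U}
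+L\int_{L\Gamma}f^2e^{-U}\biggr].
\end{equation*}
Integration over the frozen particles with their Boltzmann weight, and summation
over $i$ and over the finitely many $j$, prove Eq.~(\ref{eq:far}).

\subsection{Combination of the two bounds}

We have $L^2+L/\kappa\leq CL^{2d}\tau$. For $u\geq L^{8d}$ we choose $M$ in
Eq.~(\ref{eq:far}) such that $e^{CM}=u^{1/4}$, which gives
$\theta\leq C\sqrt u\,\tau$. Equations (\ref{eq:weakP}), (\ref{eq:nstar}) and
(\ref{eq:densities}) then yield
\begin{equation}
\label{eq:tail2}
\overline{S_N(u\tau)}\leq e^{-c\sqrt u}+Cu\bigl(e^{-c\ln^2u}+u^{-cL}\bigr)
\qquad(u\geq L^{8d}).
\end{equation}
For $1\leq u\leq L^{8d}$, Eq.~(\ref{eq:tail1}) and the monotonicity of $S_N$ in
time give $\overline{S_N(u\tau)}\leq Ce^{-c\ln^2u}$. Both bounds are at most
$C_ku^{-k}$ once $L$ exceeds a value that depends on $k$ but not on $\kappa$.
This proves statement (iii) and completes the proof of Eq.~(\ref{eq:main}).

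\end{document}
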